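# The exact resting threshold of populations of oscillatory and excitable units with coupling-frequency correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider noisy active rotators whose positive natural frequencies and coupling strengths follow an arbitrary joint distribution with compact support. For two subpopulations, a Gaussian approximation had indicated that the ensemble becomes excitable only under positive coupling-frequency correlations. We determine, without any closure, when such an ensemble can rest. The answer is a single number $\Gamma$, defined by a convex variational problem. For $\Gamma>1$ every solution fires at a rate that is bounded below independently of the noise. For $\Gamma<1$ there is a unique stable resting state, and it survives weak noise with exponentially rare firing. This gives a formula for the critical coupling mismatch of two subpopulations. At strong coupling we also derive the collective phase dynamics for every noise intensity below the synchronization threshold. There noise can reverse the role of the correlations.

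## 1 Introduction

Neuronal and cardiac tissues contain cells that fire spontaneously next to cells that fire only when stimulated. Whether such a mixture stays quiet or produces a rhythm depends on how the cells are coupled [1]. The active rotator of Shinomoto and Kuramoto [2] is a minimal model for this question, since one parameter switches a unit between the two types.

Our starting point is the work of Sonnenschein *et al.* [3]. They gave each rotator its own coupling strength and studied two subpopulations whose mean frequency lies at the excitation threshold. A Gaussian approximation and numerical continuation, at one average coupling, showed a resting state bounded by a saddle-node line only when the oscillatory units are the more strongly coupled ones. They also found parameters for which the approximation predicts excitability that simulations do not reproduce.

Other analyses of active rotators mostly assume a common coupling strength. Lafuerza *et al.* [4] and Klinshov and Franović [5] treated distributed frequencies without noise. Circular cumulants give improved approximate closures with noise [6]. Giacomin *et al.* [7,8] proved a reduction to one collective phase when the intrinsic dynamics is weak. For the noise-free Kuramoto model with uniform coupling, Bronski *et al.* showed that the frequencies admitting stable locking form a convex set, described by a seminorm [9,10]; see also [11]. For general networks, convex certificates are available for states whose phase differences stay below $\pi/2$ [12]. That restriction is too strong here, because at the threshold some rotators pass the phase $\pi/2$.

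We obtain the exact resting threshold for an arbitrary joint distribution and couplings of any size. Beyond it, no initial condition and no noise intensity can silence the population. This proves the rule of [3] for resting states and turns it into a sharp condition. In general the relevant correlation is the one between frequency and *inverse* coupling. For two subpopulations the critical coupling mismatch is strictly positive at every frequency mismatch. At higher noise the rule can fail: we exhibit a population that is collectively excitable under negative correlation and oscillates under positive correlation.

Sections 2 and 3 introduce the model and state the main result. It is proved in Secs. 4 and 5. Section 6 applies it to mixed populations, Sec. 7 treats strong coupling, and Sec. 8 concludes. Two appendices contain supporting derivations.

## 2 Model

The phases obey
$$
\dot\phi_i=\omega_i-a\sin\phi_i+\frac{K_i}{N}\sum_{j=1}^N\sin(\phi_j-\phi_i)+\xi_i(t),\tag{1}
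$$
with $a>0$ and independent Gaussian white noises of correlation $2D\delta(t-t')$. An isolated unit is excitable for $\omega_i<a$ and oscillatory for $\omega_i>a$.

The pairs $(\omega_i,K_i)$ are drawn from a distribution $P$, discrete or not, whose support $\Sigma$ is a compact subset of $(0,\infty)^2$. Brackets $\langle\cdot\rangle$ denote averages over $P$. We abbreviate
$$
f=\omega/K,\qquad \alpha=a/K,\qquad \alpha_0=\min_\Sigma\alpha .
$$

## 3 Mean-field theory

For $N\to\infty$ the phase density $p(\phi,t|\omega,K)$ satisfies the nonlinear Fokker-Planck equation [3]
$$
\partial_tp=-\partial_\phi(bp-D\partial_\phi p),\qquad b=\omega+\operatorname{Im}(he^{-i\phi}),\qquad h=a+KZ,\tag{2}
$$
$$
Z=\Big\langle\int e^{i\phi}p\,d\phi\Big\rangle .\tag{3}
$$
The mean phase velocity $\nu=\int bp\,d\phi$ is $2\pi$ times the net firing rate of the units with parameters $(\omega,K)$.

For a complex function $w$ on $\Sigma$ with mean $W=\langle w\rangle$, define
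$$
\mathcal T[w]=\operatorname{Im}\big[(\alpha+\overline W)\,w\big].
$$
The local order parameter $w=\int e^{i\phi}p\,d\phi$ has $|w|\le1$, and at every instant
$$
\nu/K=f-\mathcal T[w].\tag{4}
$$
The noise intensity does not appear in this relation. For bounded real functions $y$ on $\Sigma$ we set
$$
\Phi(y)=\sup_{|w|\le1}\langle y\,\mathcal T[w]\rangle,\qquad 
\Gamma=\sup_{y\ne0}\frac{\langle yf\rangle}{\Phi(y)} .\tag{5}
$$
The choice $w=i\operatorname{sgn}y$ gives $\Phi(y)\ge\langle\alpha|y|\rangle$, and $w\to\overline w$ shows that $\Phi$ is even. Hence $\Phi$ is a norm, and $\Gamma$ is the dual norm of $f$.

**Theorem 1.**

(i) *If $\Gamma>1$, there is $c>0$, depending only on $P$ and $a$, such that $\langle|\nu_{\rm av}|\rangle\ge c$ for every $D\ge0$ and every solution of (2). Here $\nu_{\rm av}$ is the average of $\nu$ over any time interval.*

(ii) *If $\Gamma<1$, the noise-free population has exactly one stable resting state.*

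(iii) *If $\Gamma<1$, there are $c,D_0>0$ such that for $0<D<D_0$ Eq. (2) has a locally exponentially stable stationary solution with $0<\nu\le e^{-c/D}$ on $\Sigma$.*

As far as rest is concerned, the population thus acts like one rotator of frequency $a\Gamma$.

Part (i) is immediate. Choose $y$ with $\langle yf\rangle>\Phi(y)$. By (4),
$$
\langle y\nu/K\rangle\ge\langle yf\rangle-\Phi(y)>0
$$
at all times. Average over time and divide by $\sup|y/K|$.

The difficulty lies in the converse. The supremum defining $\Phi$ includes spread-out and multi-cluster configurations, and $\mathcal T$ is an indefinite quadratic map. We must show that none of these configurations, and no time average of them, can balance larger frequencies than a stable resting state can.

## 4 Comparison inequality and exact threshold

Let $D=0$ and multiply all frequencies by a load $s\ge0$. An equilibrium is a function $z=e^{i\phi}$ on $\Sigma$ with $\mathcal T[z]=sf$. We identify $\mathbb C$ with $\mathbb R^2$, write $u\cdot v=\operatorname{Re}(\overline uv)$, and denote the vector $1$ by $e_1$. With $Z=\langle z\rangle$, put
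$$
H=\alpha+Z,\qquad \ell=H\cdot z,\qquad B=I-\langle zz^{\mathsf T}/\ell\rangle .\tag{6}
$$

Small phase shifts obey $\dot\theta=-K[\ell\theta-z\cdot\langle z\theta\rangle]$. The associated form $\langle\ell\theta^2\rangle-|\langle z\theta\rangle|^2$ is coercive exactly when $\inf\ell>0$ and the $2\times2$ matrix $B$ is positive definite. We then call $z$ a *stable resting state*. This rank-two structure is familiar from the Kuramoto model [9,13].

For such a state $\overline Hz=\ell+isf$, so
$$
z=\frac{\ell+isf}{\overline H},\qquad \ell=\sqrt{|H|^2-s^2f^2},\qquad Z=\langle z\rangle=:F_0(Z).\tag{7}
$$
Differentiating $\operatorname{Im}(\overline Hz)=sf$ shows that the Jacobian of $F_0$ is $\langle(iz)(iz)^{\mathsf T}/\ell\rangle$. It has the same eigenvalues as $I-B$.

The key step converts local stability into a global inequality. We certify it by a concave Lagrangian, a standard device in optimization that is also used for power flows [14].

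**Lemma.** *Let $z$ be a stable resting state at load $s$, and let the subscript $*$ denote evaluation at any fixed point of $\Sigma$. Set*
$$
d=\det B,\qquad \Xi=iBH_*,\qquad y=\Xi\cdot z/\ell .
$$
*Then $|\Xi|\ge\alpha_0$, and every $w$ with $|w|\le1$ satisfies*
$$
\langle y\mathcal T[w]\rangle+\frac d2|\alpha_*+W|^2\le s\langle yf\rangle+\frac d2|H_*|^2 .\tag{8}
$$
*The inequality is strict if $W\ne Z$.*

*Proof.* Since $\ell-z\cdot Z=\alpha\cos\phi$, we have $BZ=\langle\alpha z\cos\phi/\ell\rangle$. Thus
$$
e_1\cdot BZ=\langle\alpha\cos^2\phi/\ell\rangle\ge0,\qquad e_1\cdot Be_1=1-\langle\cos^2\phi/\ell\rangle>0 .
$$
It follows that
$$
\operatorname{Im}\Xi=e_1\cdot BH_*\ge\alpha_0,\qquad \mu:=\frac{H\cdot BH_*}{\ell}\ge\frac{\alpha_0^2}{\ell}>0 .\tag{9}
$$

The vector $yH-\Xi$ is orthogonal to $z$, so $i(yH-\Xi)$ is a real multiple of $z$. Taking the scalar product with $H$ identifies the factor as $\mu$. Moreover $B(iBu)=d\,iu$ for every vector $u$, because $B$ is symmetric. Therefore
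$$
\mu z=i(yH-\Xi),\qquad \langle yz\rangle=(I-B)\Xi=\Xi-idH_* .\tag{10}
$$

Consider the quadratic functional
$$
\mathcal L(w)=\langle y\mathcal T[w]\rangle+\frac d2|\alpha_*+W|^2-\frac12\langle\mu|w|^2\rangle .\tag{11}
$$
Its gradient at $z$ is $i(yH-\langle yz\rangle)+dH_*-\mu z$, which vanishes by (10).

To control the second-order part, define
$$
m_k=\langle y^k/\mu\rangle,\qquad n_k=\langle\alpha y^k/\mu\rangle,\qquad m=m_2-m_1^2/m_0\ge0 .
$$
For $u=w-z$ put $U=\langle u\rangle$ and $V=\langle(y-m_1/m_0)u\rangle$. Then
$$
\mathcal L(w)-\mathcal L(z)=\operatorname{Im}(\overline UV)+\frac d2|U|^2-\frac12\langle\mu|u|^2\rangle .
$$
The functions $1$ and $y-m_1/m_0$ are orthogonal with respect to the weight $1/\mu$. Bessel's inequality, applied to $\mu u$, gives
$$
\langle\mu|u|^2\rangle\ge|U|^2/m_0+|V|^2/m .
$$
If $m=0$, then $V=0$ and the last term is omitted. Using $2|U||V|\le m|U|^2+|V|^2/m$, we obtain
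$$
\mathcal L(w)-\mathcal L(z)\le-\frac{R}{2m_0}|W-Z|^2,\qquad R=1+m_1^2-m_0(m_2+d).\tag{12}
$$

It remains to find the sign of $R$. Average the first relation in (10) with the weights $1/\mu$ and $y/\mu$, and use the second relation:
$$
Z=i(n_1+m_1Z-m_0\Xi),\qquad \Xi=i\big[n_2+d\alpha_*+(m_2+d)Z-m_1\Xi\big].
$$
Eliminating $Z$ gives $R\,\Xi=(i+m_1)(n_2+d\alpha_*)-(m_2+d)n_1$. Hence
$$
R\operatorname{Im}\Xi=n_2+d\alpha_*>0,\tag{13}
$$
and $R>0$ by (9). Now (8) follows from (12) and $\langle\mu|w|^2\rangle\le\langle\mu|z|^2\rangle$. ∎

*Proof of Theorem 1(ii).* Let $z,z'$ be stable resting states at the same load, with $Z\ne Z'$. Inserting $w=z'$ in (8) gives $|\alpha_*+Z'|<|\alpha_*+Z|$. Exchanging the two states gives the opposite inequality. So $Z=Z'$, and $z=z'$ by (7).

For existence, let $\Gamma<1$ and consider the set of loads $s\in[0,1]$ that admit a stable resting state. It contains $s=0$, where $z\equiv1$. It is open by the implicit function theorem applied to (7). To show that it is closed, we bound $\ell$ and $d$ from below, uniformly in $s>0$.

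First take $w\equiv1$ in (8). Since $\mathcal T[1]=0$ and $|H_*|\le\alpha_*+1$, we get $\langle yf\rangle\ge0$.

Next let $\iota_n$ be the indicator functions of shrinking neighborhoods of the point $*$, normalized to $\langle\iota_n\rangle=1$. Put $y_n=y+d|H_*|\iota_n$. Uniformly in $w$,
$$
|H_*|\langle\iota_n\mathcal T[w]\rangle\le|H_*||\alpha_*+W|+o(1)\le\tfrac12|H_*|^2+\tfrac12|\alpha_*+W|^2+o(1).
$$
Thus (8) gives $\Phi(y_n)\le s\langle yf\rangle+d|H_*|^2+o(1)$. Passing to the limit in $\langle y_nf\rangle\le\Gamma\Phi(y_n)$ yields
$$
(1-s\Gamma)\langle yf\rangle+d|H_*|f_*\le\Gamma d|H_*|^2 .
$$
The first term is nonnegative and the point $*$ is arbitrary. Therefore
$$
|H|\ge f/\Gamma,\qquad \ell^2\ge(\Gamma^{-2}-1)f^2\quad\text{on }\Sigma .\tag{14}
$$

Finally, (8) implies $\Phi(y)\le\Gamma\Phi(y)+\frac d2|H_*|^2$. We also have $\Phi(y)\ge\alpha_0|\langle yz\rangle|$. With (9) and (10) this gives
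$$
(1-\Gamma)\,\alpha_0\,(\alpha_0-d|H_*|)\le\frac d2|H_*|^2 .\tag{15}
$$
Since $|H_*|\le\alpha_*+1$, the determinant $d$ is bounded away from zero. The eigenvalues of $B$ are at most $1$, so both are at least $d$.

Along any convergent sequence of loads, a subsequence of the mean fields $Z$ converges. By (7), (14) and (15), the limit is again a stable resting state. The set of loads is therefore all of $[0,1]$. ∎

Apply this result to the frequencies $s\omega$ and let $s\uparrow1/\Gamma$ in (7). This gives an equilibrium for every $s\le1/\Gamma$. Conversely, $\mathcal T[w]=sf$ with $|w|\le1$ implies $s\Gamma\le1$ by (5). Hence
$$
\text{an equilibrium exists at load }s\iff s\Gamma\le1 .\tag{16}
$$
One can thus find $\Gamma$ by following the stable solution of the two-dimensional equation (7) from $s=0$ until it ends.

## 5 Stability in the presence of noise

We first derive a stability criterion that is valid for any $D>0$. Let $q$ be a stationary solution of (2). Its flux $J=bq-Dq'=\nu/2\pi$ is constant in $\phi$; primes denote $\partial_\phi$ in this section.

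Write $p=q(1+v)$ with $\int qv=0$, and set
$$
\zeta=\Big\langle\int e^{i\phi}qv\Big\rangle,\qquad \chi=\operatorname{Re}(\zeta e^{-i\phi}),\qquad \|v\|^2=\Big\langle\frac DK\int qv^2\Big\rangle .
$$
The linearized equation is
$$
q\,\partial_tv=-\big[Jv+q(K\chi-Dv)'\big]' .
$$
The operator $Mv=(K/D)(\chi-\int q\chi)$ is self-adjoint for this norm, and $(v,Mv)=|\zeta|^2$. Its nonzero eigenvalues are those of the $2\times2$ matrix
$$
S=\big\langle (K/D)\operatorname{Cov}_q(\cos\phi,\sin\phi)\big\rangle .
$$
Let $\sigma$ be the largest of them. For $\mathcal E=\frac12(v,(1-M)v)$, integration by parts and $\int vv'=0$ give
$$
\dot{\mathcal E}=-D\Big\langle\frac DK\int q\,\big|((1-M)v)'\big|^2\Big\rangle-\Big\langle J\int\chi'v\Big\rangle .\tag{17}
$$

By the Poincaré inequality of Appendix A, the first term is at most $-\frac D{16}\|(1-M)v\|^2$. For the second term, $J\int q^{-1}=\int b=2\pi\omega$, so $J^2\int q^{-1}=\omega\nu$. Since $|\chi'|\le|\zeta|$, the Cauchy-Schwarz inequality bounds this term by $|\zeta|\langle K\omega\nu/D\rangle^{1/2}\|v\|$.

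If $\sigma<1$, then $|\zeta|\le\|v\|$ and $\mathcal E$ is equivalent to $\|v\|^2$. Perturbations therefore decay exponentially whenever
$$
\sigma<1\qquad\text{and}\qquad 256\,\langle K\omega\nu\rangle<D^3(1-\sigma)^4 .\tag{18}
$$
Equation (2) is semilinear parabolic, and its nonlinearity is a bounded quadratic map from $L^2(P;L^2)$ to $L^2(P;H^{-1})$. For such equations, exponential stability of the linearization implies local exponential stability, here in $L^2(P;L^2)$ [15, Ch. 5].

*Proof of Theorem 1(iii).* For a prescribed constant $Z$, let $q$ be the stationary density of (2), and let $F_D(Z)$ be the right side of (3). Near the resting state of part (ii) we have $|h|>\omega$ uniformly on $\Sigma$. Appendix A then gives
$$
F_D=F_0+O(D)\ \text{ in }C^2,\qquad S=\langle(iz)(iz)^{\mathsf T}/\ell\rangle+O(D),\qquad 0<\nu\le e^{-c/D}.\tag{19}
$$
Because $B$ is positive definite, the fixed point of $F_0$ persists for $F_D$, and $1-\sigma$ stays bounded below. The exponentially small rate then satisfies (18) for all small $D$. ∎

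## 6 Mixed populations of excitable and oscillatory units

The role of correlations becomes visible through the weighted frequency
$$
\Omega=\frac{\langle\omega/K\rangle}{\langle1/K\rangle}=\langle\omega\rangle+\frac{\operatorname{Cov}(\omega,1/K)}{\langle1/K\rangle}.
$$
Let $X=\alpha(\omega/\Omega-1)$, which has zero mean, and $X_0=\max_\Sigma|X|$. Then
$$
\Omega\le a\Gamma\le\frac{\Omega}{\sqrt{1-X_0^2}},\tag{20}
$$
where the upper bound requires $X_0<1$. The lower bound follows from $y\equiv1$, because $\langle\mathcal T[w]\rangle=\langle\alpha\operatorname{Im}w\rangle$. For the upper bound take $w=i\rho-X$ with $\rho=\sqrt{1-X_0^2}$, which gives $\mathcal T[w]=(\rho a/\Omega)f$. For strong coupling the two bounds differ by $O(K_{\min}^{-2})$.

Suppose that $\langle\omega\rangle\ge a$ and that not all frequencies equal $a$. Then **rest requires $\operatorname{Cov}(\omega,1/K)<0$**. Indeed, an equilibrium at $s=1$ satisfies $\langle f\rangle=\langle\alpha\sin\phi\rangle$. If $\Omega\ge a$, this forces $z\equiv i$ and hence $\omega\equiv a$. So a nonnegative covariance implies $\Gamma>1$ by (16), and Theorem 1(i) applies at every noise intensity.

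The ordinary correlation between $\omega$ and $K$ does not decide the matter. Take three equal groups with
$$
K=\Lambda(1,2,4),\qquad \omega=a(1-\eta,\,1+2\eta,\,1-\eta),
$$
for which $\Omega=a(1-\eta/7)$. For small $\eta>0$ we have $\operatorname{Cov}(\omega,K)<0$, yet the population rests for large $\Lambda$. For small $\eta<0$ the correlation is positive, yet it never rests.

For the population of [3] the threshold is explicit. There $a=1$, and two equal groups have
$$
\omega_{1,2}=1\mp\eta,\qquad K_{1,2}=K_0\mp\kappa,
$$
with $\eta=\Delta\omega/2\in(0,1)$ and $\kappa=\Delta K/2\in(-K_0,K_0)$. Writing $z_{1,2}=e^{i(\theta\mp\delta)}$, the equilibrium conditions are
$$
\sin(\theta\mp\delta)=\omega_{1,2}\pm\tfrac12K_{1,2}\sin2\delta .
$$
The second forces $\sin2\delta>0$, so we may take $0<\delta<\pi/2$. Sum and difference give
$$
\sin\theta=\sec\delta-\kappa\sin\delta=:Y(\delta),\qquad \cos\theta=\frac{\eta}{\sin\delta}-K_0\cos\delta=:C(\delta).\tag{21}
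$$

**Corollary.** *For every $K_0>0$, one has $\Gamma<1$ if $\Delta K>\Delta K_c$ and $\Gamma>1$ if $\Delta K<\Delta K_c$, where*
$$
\Delta K_c=2\min_{|C(\delta)|\le1}k(\delta),\qquad k(\delta)=\frac{\sec\delta-\sqrt{1-C(\delta)^2}}{\sin\delta}.\tag{22}
$$
*Moreover,*
$$
\Delta K_c\ge\frac{\Delta\omega}{2(K_0+1)},\qquad \Delta K_c=\frac{\Delta\omega}{2K_0}+O(\Delta\omega^2)\quad(\Delta\omega\to0).\tag{23}
$$

*Proof.* Any solution of (21) has $\kappa\ge k(\delta)$. Hence $\Delta K<\Delta K_c$ implies $\Gamma>1$ by (16).

The function $C$ is convex and runs from $+\infty$ to $\eta<1$. Let $\delta_1$ be the point where $C=1$. Let $\delta_0$ be the first zero of $C$, or $\pi/2$ if there is none. We have $k\ge(\sec\delta-1)/\sin\delta$. This lower bound is increasing and is attained at zeros of $C$, so the minimum of $k$ lies in $[\delta_1,\delta_0]$.

On that interval $K_0\sin\delta\cos\delta\le\eta<1$, which gives $Y>0$. If $\Delta K>\Delta K_c$, then $Y^2+C^2-1$ is positive at $\delta_1$ and negative at the minimizer. This sign change persists when both frequencies are multiplied by some $s>1$. Thus $\Gamma<1$ by (16).

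The first estimate in (23) follows from $k\ge\frac12\sin\delta$ and $\sin\delta\ge\eta/(K_0+1)$. For small $\eta$ we have $\delta_0=\eta/K_0+O(\eta^3)$ and $k(\delta_0)=\eta/(2K_0)+O(\eta^3)$. At the minimizer $C^2\le2k\sin\delta=O(\eta^2)$, so $\sin\delta=\eta/K_0+O(\eta^2)$. The bound $k\ge\frac12\sin\delta$ then gives the second estimate. ∎

The value $\Delta K_c=0$ found in [3] is thus the limit of (22) for vanishing frequency mismatch. For $0<\Delta K<\Delta K_c$ the correlation is positive, but no noise intensity brings the population to rest.

Whenever $\Delta K_c<2K_0$, the transition is a saddle-node bifurcation. The minimizer is interior, because $k(\delta_1)>K_0$ and $k$ increases near $\delta_0$. On $(\delta_1,\delta_0)$ the function $Y-\sqrt{1-C^2}$ has a positive second derivative in $\delta$ and a negative derivative in $\kappa$. So at $\Delta K_c$ there is exactly one equilibrium, and it is a nondegenerate fold. It is a limit of stable resting states, for which positivity of $B$ implies $\ell_{1,2}>1/2$. The expansion (19) therefore applies, and the fold of stationary solutions of (2) persists at $\Delta K_c+O(D)$.

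## 7 Strong coupling and reversal of the correlation rule

At larger noise, a population can be excitable as a whole although its units keep firing. We describe this regime for strong coupling by extending the method of [7,8] to distributed coupling strengths.

Let $\Psi=I_1/I_0$ be the ratio of modified Bessel functions, which is strictly concave on $(0,\infty)$. For $0<D<\langle K\rangle/2$ there is therefore a unique $\beta>0$ with $D=\langle\Psi(\beta K)\rangle/\beta$, cf. [16]. It decreases from $\infty$ to $0$ as $D$ grows. With $x=\beta K$ define
$$
g(x)=\frac{1-I_0(x)^{-2}}{x},\qquad \Omega_D=\frac{\langle\omega g(x)\rangle}{\langle g(x)\rangle},\qquad A_D=a\,\frac{\langle\Psi(x)/x\rangle}{\langle g(x)\rangle}.\tag{24}
$$

**Theorem 2.** *Fix $P$, $a$ and $0<D<\langle K\rangle/2$, and replace $(K,D)$ by $(\Lambda K,\Lambda D)$. For large $\Lambda$, Eq. (2) has a locally attracting invariant circle, on which the collective phase obeys*
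$$
\dot\psi=\Omega_D-A_D\sin\psi+O(1/\Lambda),\tag{25}
$$
*with the error measured in $C^1$. If $\Omega_D<A_D$, the circle carries one sink and one saddle, so the population is excitable. If $\Omega_D>A_D$, the circle is a stable periodic orbit.*

The proof is given in Appendix B. As $D\to0$, the condition for excitability becomes $\Omega<a$, in agreement with (20).

Noise changes the weights in a systematic way. We have
$$
\frac{xg'(x)}{g(x)}=2\,\frac{\Psi(x)}{x}\,\frac{x^2}{I_0(x)^2-1}-1 .\tag{26}
$$
Both fractions on the right decrease strictly, the first by concavity and the second because $I_0^2$ is a series in $x^2$ with positive coefficients. Furthermore, $\beta\,\partial_\beta\Omega_D$ is the covariance of $\omega$ and (26) under the weight $g$.

Suppose that the mean frequency at given $K$ increases with $K$. Then this covariance is negative by Chebyshev's inequality. Since $g\sim1/x$ for large $x$ and $g\sim x/2$ for small $x$, the collective frequency $\Omega_D$ rises monotonically with noise,
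$$
\text{from}\quad\frac{\langle\omega/K\rangle}{\langle1/K\rangle}\quad\text{to}\quad\frac{\langle\omega K\rangle}{\langle K\rangle}.
$$
It crosses $\langle\omega\rangle$ exactly once. Weakly coupled units set the pace as long as they are locked to the mean field, and they lose this influence once noise detaches them.

For the two groups of Sec. 6, the condition $\Omega_D<A_D$ reads
$$
E+\eta\,[g(x_2)-g(x_1)]<0,\qquad E=\sum_{j=1,2}\Big[g(x_j)-\frac{\Psi(x_j)}{x_j}\Big].\tag{27}
$$
Neither $\beta$ nor $E$ changes under $\Delta K\to-\Delta K$. Take the couplings in the ratio $3:5$, as for $K_0=4$ and $|\Delta K|=2$ in [3]. The power series of $I_0$ and $I_1$ give:

| $x$ | $g(x)$ | $\Psi(x)/x$ |
|---|---|---|
| 1.14 | 0.397 | 0.433 |
| 1.90 | 0.410 | 0.358 |

At this value of $\beta$ we have $E>0$, and the larger coupling has the larger $g$. Since $E\to-1$ as $\beta\to0$, $E$ vanishes at some smaller $\beta$. By (26), the ratio $g(5x/3)/g(x)$ grows as $x$ decreases, so the larger coupling still has the larger $g$ there.

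Near the corresponding noise intensity, the left side of (27) has the sign of $\Delta K$. Hence, for every $\Delta\omega\in(0,2)$ and large $\Lambda$, **the population is excitable for $\Delta K<0$ and oscillates for $\Delta K>0$**. Single units continue to fire in this excitable state, as Theorem 1(i) requires.

## 8 Conclusion

We have found the exact condition under which active rotators with distributed frequencies and couplings can rest. It holds for couplings of any size and needs no assumption on the shape of the phase distribution. The comparison inequality (8) shows that nothing stays silent beyond the point where the stable resting state ends. For the mixed population of [3], rest requires the coupling mismatch to reach the positive value (22). Collective excitability at higher noise follows a different rule, whose dependence on the correlation can have the opposite sign.

We have not treated the borderline $\Gamma=1$ with noise, and the invariant circle is established only for strong coupling. The Hopf line and the bistability reported in [3] at intermediate noise and coupling are not covered by our results.

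## Appendix A: The stationary density in a constant field

*Poincaré inequality.* Differentiating $Dq'=bq-J$ gives
$$
D\big(q'e^{-\int b/D}\big)'=b'q\,e^{-\int b/D}.
$$
For $h\ne0$, the derivative $b'$ has a fixed sign on each of two half circles. So $q'$ has at most one zero on each of them, and $q$ is unimodal. For $h=0$ it is constant.

Each level set $\{q>c\}$ is therefore an arc containing the maximum point $\phi_m$. On either side of $\phi_m$ apply Wirtinger's inequality,
$$
\int_0^L|u-u(0)|^2\le(2L/\pi)^2\int_0^L|u'|^2,\qquad L\le2\pi .
$$
Integration over $c$ yields
$$
\operatorname{Var}_qu\le\int q\,|u-u(\phi_m)|^2\le16\int q\,|u'|^2 .
$$

*Weak noise.* Let $\varphi=\phi-\arg h$ and $G(\varphi)=-\omega\varphi-|h|\cos\varphi$. With a normalization constant $\mathcal N$,
$$
q=\frac1{\mathcal N}\int_\varphi^{\varphi+2\pi}e^{[G(\tilde\varphi)-G(\varphi)]/D}d\tilde\varphi,\qquad \nu=\frac{2\pi D\,(1-e^{-2\pi\omega/D})}{\mathcal N}.
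$$
For $\tilde\varphi=\varphi+2\tau$ with $0\le\tau\le\pi$,
$$
G(\tilde\varphi)-G(\varphi)=-2\omega\tau+2|h|\sin\tau\,\sin(\varphi+\tau).
$$
If $|h|>\omega$, this has a unique maximum $G_0>0$, at $\cos\tau=\omega/|h|$ and $\varphi=\arcsin(\omega/|h|)$. This is the phase of $z$ in (7). The Hessian in $(\varphi,\tilde\varphi)$ is $-K\ell$ times the identity.

Laplace's method gives expansions that are uniform, and differentiable in the parameters, on compact subsets of $\{|h|>\omega>0\}$:
$$
\int e^{i\phi}q=z+O(D),\qquad \operatorname{Cov}_q=\frac{D}{K\ell}(iz)(iz)^{\mathsf T}+O(D^2),\qquad \nu\sim K\ell\,e^{-G_0/D}.
$$
This proves (19).

## Appendix B: Phase reduction with distributed coupling strengths

Put $\varepsilon=1/\Lambda$ and use the time $\Lambda t$. The drift becomes
$$
K\operatorname{Im}(Ze^{-i\phi})+\varepsilon(\omega-a\sin\phi).
$$
For $\varepsilon=0$ there is a circle of stationary solutions $q(\phi-\psi)$, where $q=e^{x\cos\phi}/(2\pi I_0(x))$ and $|Z|=\beta D$.

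For these solutions $J=0$, and $S$ has the eigenvalues
$$
\langle K\Psi(x)/x\rangle/D=1,\qquad \sigma_r=\langle K\Psi'(x)\rangle/D<1 .
$$
Thus $\mathcal E\ge0$, with equality only along the rotation mode $qv\propto q'$. Equation (17) gives
$$
\dot{\mathcal E}\le-\frac D8(1-\sigma_r)\,\mathcal E .
$$

Define a periodic function $\vartheta$ and a linear functional $\Pi$ on perturbations of zero mass by
$$
\vartheta'=1-\frac1{2\pi I_0(x)^2\,q},\qquad \Pi u=\Big\langle\frac1K\int\vartheta u\Big\rangle .
$$
Let $L$ be the linearized operator. For $u=qv$ its flux is $j=q(K\chi-Dv)'$, so $\int j/q=0$ and
$$
\Pi Lu=\Big\langle\frac1K\int\vartheta'j\Big\rangle=\Big\langle\frac1K\int j\Big\rangle=0 .
$$
The last equality is the linearization of $\langle\nu/K\rangle=0$, which holds identically at $\varepsilon=0$. Also $\Pi q'=-\beta\langle g\rangle\ne0$. Hence $\ker\Pi$ is an invariant complement of the rotation mode, and $L$ is exponentially stable on it.

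Near the circle write $p(\phi)=(q+u)(\phi-\psi)$ with $\Pi u=0$. Then
$$
\dot u=Lu+N(u)+\dot\psi\,(q+u)'-\varepsilon\big[(\omega-a\sin(\phi+\psi))(q+u)\big]',
$$
where $N$ is quadratic. Apply $\Pi$ and use
$$
\int\vartheta'q=1-I_0^{-2},\qquad \int\vartheta'q\,\sin(\phi+\psi)=\Psi(x)\sin\psi .
$$
This gives
$$
\dot\psi=\varepsilon(\Omega_D-A_D\sin\psi)+O(\|u\|^2+\varepsilon\|u\|).
$$

We now use the center-manifold theorem with parameters [15, Ch. 6] in the following form. Let $L$ be sectorial and exponentially stable. Let all other terms in the equations for $u$ and $\psi$ be smooth, periodic in $\psi$ and $O(\|u\|^2+|\varepsilon|)$. Then for small $\varepsilon$ there is a locally attracting invariant graph $u=\mathcal U(\psi,\varepsilon)$ of class $C^2$, with $\mathcal U(\psi,0)=0$.

These hypotheses hold in the spaces of Sec. 5. Both $\mathcal U$ and $\partial_\psi\mathcal U$ are therefore $O(\varepsilon)$. Returning to the original time gives (25), and the two phase portraits follow from the $C^1$ estimate. ∎

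The densities $q$ also explain the anomalous scaling noted in the appendix of [3] for $D=1/2$ and $\Delta K=2$. There $K_1=K_0-1$ vanishes exactly at the synchronization threshold $K_0=1$. Since $|Z|\propto(K_0-1)^{1/2}$, the order parameter $\Psi(K_1|Z|/D)$ of the first group follows the power law $(K_0-1)^{3/2}$.
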